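\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfo}{\mathbf{o}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfS}{\mathbf{S}}
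\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\bfzero}{\boldsymbol{0}}
\newcommand{\bfdelta}{\boldsymbol{\delta}}
\newcommand{\bfrho}{\boldsymbol{\rho}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\set}[1]{\{{#1}\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Circulant conference matrices without difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
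A complex conference matrix has zero diagonal, unimodular off-diagonal entries and orthogonal columns.
Fickus and Schmitt obtained circulant examples from the difference sets whose harmonic equiangular tight frames split into regular simplices with equi-isoclinic spans.
To our knowledge, every circulant conference matrix found so far has order $Q$ or $Q+1$ for a prime power $Q$, which accounts for $O(X/\log X)$ orders up to $X$.
We show that a symmetric circulant conference matrix exists over any product of finite fields whose orders are $1$ modulo $4$ and grow at a sufficiently large fixed geometric rate, however many fields there are.
This raises the number of orders up to $X$ to at least a constant multiple of $X/\sqrt{\log X}$, a positive proportion of all sums of two squares.
For infinitely many of these orders, no difference set of the above type exists.
Each of our orders $N$ is odd, and also yields an optimal packing of $N$ equi-isoclinic planes in $\bbR^N$.
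\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\calG$ be an abelian group of order $N\geq2$.
A matrix $\bfC\in\bbC^{\calG\times\calG}$ is a \textit{conference matrix} if
\begin{equation}
\label{eq.conference}
\bfC^*\bfC=(N-1)\bfI,
\qquad
\abs{\bfC(g,g')}=\left\{\begin{array}{cl}0,&\ g=g',\\1,&\ g\neq g',\end{array}\right.
\end{equation}
and is \textit{$\calG$-circulant} if $\bfC(g,g')$ depends only on $g-g'$.
Conference matrices are a standard source of optimal packings.
Hermitian ones correspond to \textit{equiangular tight frames} (ETFs) of redundancy two.
Symmetric ones give \textit{equi-isoclinic tight fusion frames} (EITFFs) consisting of $N$ planes in $\bbR^N$~\cite{EtTaoui18,BlokhuisBE18}.
Circulant ones give mutually unbiased regular simplices, and their first columns are sequences with perfect periodic autocorrelation.

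Circulant conference matrices have been hard to come by.
Over a cyclic group, there is no real one~\cite{StantonM76} and no Hermitian one of even order~\cite{UzcateguiGTV21} once $N>2$.
Fickus and Schmitt~\cite{FickusS20} found complex examples while studying harmonic ETFs that are unions of regular simplices.
Their Theorem~3.5 says that the spans of the simplices form an EITFF exactly when the underlying difference set is what they call an \textit{amalgam}, and that each amalgam produces a circulant conference matrix.
Together with a companion result on relative difference sets, this gives order $Q+1$ for every prime power $Q$, and order $Q+2$ when $Q\equiv3\bmod4$ and $Q+2$ are both prime powers.
The latter orders are also covered by the matrices of Et-Taoui~\cite{EtTaoui18}, which are $\bbF_Q$-circulant for any prime power $Q\equiv1\bmod4$.

Later work has gone in neighboring directions.
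Fickus and Mayo~\cite{FickusM21} extended the relative difference set method to mutually unbiased ETFs.
Symmetric conference matrices of order $2^k+1$ are treated in~\cite{FickusIJM22}.
Fallon and Iverson~\cite{FallonI26} study conference matrices whose core is circulant, which is a different problem from ours.
New families of abelian difference sets have also just appeared~\cite{NewFamily26,FengKKSX26}.
However, we know of no circulant conference matrix in the literature whose order is not of the form $Q$ or $Q+1$ for a prime power $Q$.
Only $O(X/\log X)$ integers up to $X$ have this form.

In this paper, we obtain the conclusion of Theorem~3.5(c) of~\cite{FickusS20} for many more orders, and without any difference set.
Section~2 fixes notation and recalls the unimodular sequences of Bj\"orck~\cite{Bjorck90}.
In Section~3 we develop a perturbation theory for tensor products of these sequences, with bounds that do not depend on the number of factors; see Theorem~\ref{thm.correction}.
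Section~4 contains our main result, Theorem~\ref{thm.main}: there is an absolute constant $L$ such that a symmetric circulant conference matrix exists over
\begin{equation*}
\bbF_{Q_1}\times\dotsb\times\bbF_{Q_R}
\quad\text{whenever}\quad
Q_j\equiv1\bmod4,\quad Q_1\geq L,\quad Q_{j+1}\geq LQ_j.
\end{equation*}
We then count the resulting orders (Theorem~\ref{thm.count}), and prove that infinitely many of them cannot come from any amalgam (Theorem~\ref{thm.no amalgam}).
In all, the number of known orders up to $X$ grows from $O(X/\log X)$ to at least a constant multiple of $X/\sqrt{\log X}$, even when only cyclic groups and symmetric matrices are allowed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Products, moduli, real parts and conjugates of vectors in $\bbC^\calG$ are taken pointwise.
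We write $\bfone$ for the all-ones vector and $\bfdelta$ for the characteristic function of $\set{0}$.
We identify $\calG$ with its dual, and let $\bfF$ be the discrete Fourier transform, scaled to be unitary.

\subsection{Conference matrices, regular simplices and equi-isoclinic planes}

The circulant matrix $\bfC(g,g')=\bfx(g-g')$ is normal, and its eigenvalues are the entries of $\sqrt{N}\,\bfF\bfx$.
By Parseval's identity, it therefore satisfies~\eqref{eq.conference} if and only if
\begin{equation}
\label{eq.generator}
\abs{\bfx}=\bfone-\bfdelta
\quad\text{and}\quad
\abs{\bfF\bfx}\text{ is constant}.
\end{equation}
It is symmetric when $\bfx$ is \textit{even}, that is, when $\bfx(-g)=\bfx(g)$ for all $g$.

Such a vector $\bfx$ has two geometric uses.
First, let $S=N-1$.
As $\gamma$ runs over the characters of $\calG$, the restrictions of $S^{-1/2}\gamma$ to $\calG\backslash\set{0}$ form a regular simplex in an $S$-dimensional space, and so do those of $S^{-1/2}\bfx\gamma$.
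By~\eqref{eq.generator}, every inner product between the two has modulus $S^{-1/2}$, so these simplices are \textit{mutually unbiased}; compare Theorem~4.4 of~\cite{FickusS20}.

Second, subspaces of a common dimension with orthogonal projections $\bfP_1,\dotsc,\bfP_N$ form an EITFF if $\sum_n\bfP_n$ is a multiple of $\bfI$ and there is a $\sigma$ such that $\bfP_n\bfP_{n'}\bfP_n=\sigma^2\bfP_n$ for all $n\neq n'$.
Given a symmetric conference matrix of order $N$, replace each entry $x+\rmi y$ by $[\begin{smallmatrix}x&y\\y&-x\end{smallmatrix}]$.
The result is a real symmetric matrix $\bfS$ with $\bfS^2=(N-1)\bfI$, and $\bfI+(N-1)^{-1/2}\bfS$ is the Gram matrix of orthonormal bases for $N$ planes that form an EITFF for $\bbR^N$~\cite{EtTaoui18,BlokhuisBE18}.

\subsection{Bj\"orck sequences}

Let $Q\equiv1\bmod4$ be a prime power, and let $\bfrho$ be the quadrat%
ic character of $\bbF_Q$, with $\bfrho(0)=0$.
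Then $\bfrho$ is even, and its Gauss sum is $\pm\sqrt{Q}$.
We choose the additive character that defines $\bfF$ so that this sign is positive.
Thus
\begin{equation*}
\bfF\bfrho=\bfrho,\qquad\bfF(\sqrt{Q}\,\bfdelta)=\bfone,\qquad\bfF\bfone=\sqrt{Q}\,\bfdelta.
\end{equation*}
Put
\begin{equation*}
t=(Q-1)^{-\frac12},\qquad c=(\sqrt{Q}+1)^{-1},\qquad s=(1-c^2)^{\frac12},
\end{equation*}
and note that $\frac t2\leq c\leq t\leq\frac12$.
The \textit{Bj\"orck sequence}~\cite{Bjorck90} is
\begin{equation*}
\bfu=c(\sqrt{Q}\,\bfdelta+\bfone)+\rmi s\bfrho.
\end{equation*}
It equals $1$ at the origin and $c\pm\rmi s$ elsewhere, so it is unimodular.
Also $\bfF\bfu=\bfu$.

\begin{example}
\label{ex.one field}
Let $\bfx=t(\bfone-\bfdelta)+\rmi\sqrt{1-t^2}\,\bfrho$.
The entries of $\sqrt{Q}\,\bfF\bfx$ are $\sqrt{Q-1}$ and $-t\pm\rmi\sqrt{Q(1-t^2)}$, all of modulus $\sqrt{Q-1}$.
So~\eqref{eq.generator} holds, and this is the matrix of~\cite{EtTaoui18}.
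When $Q$ is large, $\bfx$ arises from $\bfu$ by deleting its value at the origin and slightly adjusting the other phases.
A tensor product of such vectors $\bfx$ has too many zeros to satisfy~\eqref{eq.generator}.
Our plan is to take the tensor product of the vectors $\bfu$ instead, and to delete and adjust afterwards.
\end{example}

To study vectors near $\bfu$, we use the operator $\bfU\bff:=\overline{\bfu}\,\bfF(\bfu\bff)$ and the three \textit{letters}
\begin{equation*}
\bfo:=t\bfone,\qquad
\bfa:=t^2(Q\bfdelta-\bfone),\qquad
\bfb:=\rmi t^2\sqrt{Q}\,\bfrho.
\end{equation*}
The vector $\bfa$ equals $1$ at the origin and $-t^2$ elsewhere.
The vector $\bfb$ equals $0$ at the origin and $\pm\rmi t\sqrt{1+t^2}$ elsewhere.
Both have mean zero.
Comparing values gives
\begin{equation}
\label{eq.products}
\bfo\bff=t\bff,\qquad
\bfa^2=(1-t^2)\bfa+t\bfo,\qquad
\bfa\bfb=-t^2\bfb,\qquad
\bfb^2=-t\bfo+t^2\bfa.
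\end{equation}
Next, $\bfU\bfone=\bfone$ and $\bfU\bfdelta=Q^{-1/2}\overline{\bfu}$.
Since $c\sqrt{Q}-1=-c$, it follows that $\bfU\bfa=t^2(\sqrt{Q}\,\overline{\bfu}-\bfone)=c\bfa-s\bfb$.
On even vectors $\bfF^2=\bfI$, and hence $\bfU^2=\bfI$, which determines $\bfU\bfb$.
In total,
\begin{equation}
\label{eq.U}
\bfU\bfo=\bfo,\qquad
\bfU\bfa=c\bfa-s\bfb,\qquad
\bfU\bfb=-s\bfa-c\bfb,\qquad
\bfU\bfdelta=\tfrac1{1+t^2}(t\bfo+c\bfa-s\bfb).
\end{equation}
For large $Q$, then, $\bfU$ nearly interchanges $\bfa$ and $-\bfb$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbing tensor products of Bj\"orck sequences}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $\calG=\bbF_{Q_1}\times\dotsb\times\bbF_{Q_R}$, where $R\geq1$ and each $Q_j\equiv1\bmod4$.
A subscript $j$ refers to the objects of Section~2.2 for the $j$th field.
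We set $t_0:=1$ and assume that, for some $0<\varepsilon\leq\frac12$,
\begin{equation}
\label{eq.gaps}
t_j\leq\varepsilon t_{j-1},\qquad j=1,\dotsc,R.
\end{equation}
The constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $R$, the $Q_j$ or $\varepsilon$.
From now on $\bfu:=\bigotimes_j\bfu_j$ and $\bfU:=\bigotimes_j\bfU_j$, so that $\bfu$ is unimodular and even, $\bfU\bfone=\bfone$, and
\begin{equation}
\label{eq.intertwine}
\bfF(\bfu\bff)=\bfu\,\bfU\bff,\qquad\forall\,\bff\in\bbC^\calG.
\end{equation}

\subsection{A weighted algebra}

A \textit{word} is a tensor product $\bfw=\bfw_1\otimes\dotsb\otimes\bfw_R$ of letters.
Let $a(\bfw)$ and $b(\bfw)$ be the number of times that $\bfa$ and $\bfb$ occur in $\bfw$, and call $\set{j:\bfw_j\neq\bfo}$ its \textit{support}.
The $3^R$ words are linearly independent.
Let $\bbV$ be their \textit{real} span.
Each member of $\bbV$ is even, and is real at the origin.
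By~\eqref{eq.products} and~\eqref{eq.U}, $\bbV$ is closed under multiplication and under $\bfU$.
Since $\overline{\bfw}=(-1)^{b(\bfw)}\bfw$, it is closed under conjugation as well, and taking a real part deletes the words with $b(\bfw)$ odd.

Let $\norm{\cdot}_1$ be the $\ell^1$ norm of the coefficients with respect to the basis of words, or the induced operator norm.
For vectors and operators, $O(\cdot)$ always refers to this norm, which is multiplicative on tensor products.
By~\eqref{eq.gaps} we have $\sum_{j\geq m}t_j\leq2t_m$, and so $\prod_{j\geq m}(1+O(t_j))=1+O(t_m)$.
Consequently, for vectors or operators with $\norm{\bfx_j}_1\leq1$, indexed by any set of integers $j\geq m$,
\begin{equation}
\label{eq.tensor}
\textstyle\bigotimes_j(\bfx_j+O(t_j))=\bigotimes_j\bfx_j+O(t_m).
\end{equation}

The linearization of our problem turns out to be nearly singular on the words whose support has even size.
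To compensate, we give certain words a small weight.

\begin{definition}
\label{def.depth}
The \textit{depth} of a word $\bfw$ with support $\calC$ is
\begin{equation*}
k(\bfw):=\left\{\begin{array}{ll}
\min\calC,&\text{if $a(\bfw)$ and $b(\bfw)$ are both odd},\\
\min\set{\min\calC,\max\calC^{\mathrm c}},&\text{if one of them is odd and the other is zero},\\
0,&\text{otherwise}.
\end{array}\right.
\end{equation*}
Here $\calC^{\mathrm c}=\set{1,\dotsc,R}\backslash\calC$ and $\max\emptyset:=0$.
We equip $\bbV$ with the norm
$\norm{\sum_\bfw f_\bfw\bfw}:=\sum_\bfw t_{k(\bfw)}\abs{f_\bfw}$.
\end{definition}

The following properties can be read off from the definition.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
Interchanging $\bfa$ and $\bfb$ throughout a word preserves its depth.
\item
We have $k(\bfw)\leq R-1$, and $\bfw_j=\bfo$ for all $j<k(\bfw)$.
\item
If $k(\bfw)\geq1$, then $a(\bfw)$ is odd or zero, and $\bfw_j\neq\bfa$ for some $j\geq k(\bfw)$.
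\end{enumerate}
Note also that $\norm{\bff}\leq\norm{\bff}_1$, that conjugation preserves $\norm{\cdot}$, and that $\norm{\re\bff}\leq\norm{\bff}$.
The letter $\bfa$ is bounded by $1$, and the other two are bounded by $2t_j\leq1$.
So (iii) gives $\abs{\bfw(g)}\leq2t_{k(\bfw)}$ for all $g$, and therefore
\begin{equation}
\label{eq.sup}
\max_{g\in\calG}\abs{\bff(g)}\leq2\norm{\bff},\qquad\forall\,\bff\in\bbV.
\end{equation}
The key fact is that, despite its small weights, this norm is compatible with multiplication.

\begin{lemma}
\label{lem.product}
For any $\bff,\bff'\in\bbV$, we have $\norm{\bff\bff'}\lesssim\norm{\bff}\norm{\bff'}$.
If $\bff$ is a combination of words whose last letter is $\bfb$, then $\norm{\bff\bff'}\lesssim\varepsilon\norm{\bff}\norm{\bff'}$.
\end{lemma}

\begin{proof}
It suffices to treat two words $\bfw$ and $\bfw'$, labeled so that their depths satisfy $k\leq k'$.
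Let $\calD$ be the set of positions $j$ at which $\bfw_j$ and $\bfw'_j$ are not both $\bfa$, and let $d=\max\calD$.
By (iii), $d\geq k'$.
If either word ends in $\bfb$, then $d=R>k'$ by (ii), and so $t_d\leq\varepsilon t_{k'}$.
Both claims thus follow from the estimate
\begin{equation}
\label{eq.word product}
\norm{\bfw\bfw'}\lesssim t_dt_k.
\end{equation}

To prove it, use~\eqref{eq.products} to write $\bfw_j\bfw'_j=\kappa_j(\bfw''_j+\bfr_j)$, where $\bfw''_j$ is the first letter on the right-hand side of the relevant identity.
Here $\abs{\kappa_j}\leq t_j$ for $j\in\calD$, and $\abs{\kappa_j}\leq1$ for all $j$.
Moreover $\bfr_j=O(t_j)$, and $\bfr_j=\bfzero$ whenever $\bfw_j=\bfo$, in particular for $j<k$.
By~\eqref{eq.tensor},
\begin{equation*}
\bfw\bfw'=\kappa(\bfw''+O(t_k)),\qquad\abs{\kappa}\leq\prod_{j\in\calD}t_j\leq t_d.
\end{equation*}
The error term obeys~\eqref{eq.word product}.
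So does $\kappa\bfw''$ if $k=0$, or if $\calD$ contains some $j\geq k$ other than $d$.

In the remaining case, $k\geq1$ and $d$ is the only member of $\calD$ that is at least $k$.
Both words then have $\bfo$ in every position before $k$, and $\bfa$ in each of the $R-k\geq1$ positions $j\geq k$ with $j\neq d$.
By (iii), neither word has $\bfa$ in position $d$, and $a(\bfw)=R-k$ is odd.
Hence $\bfw''$ has this same form, with $\bfo$ or $\bfb$ in position $d$.
In both cases Definition~\ref{def.depth} gives $k(\bfw'')\geq k$, and so $\norm{\kappa\bfw''}\leq t_dt_k$.
\end{proof}

\subsection{The linearized problem}

Let $\bbW$ consist of the real-valued members of $\bbV$, and let $\bbW_0$ consist of those that also have mean zero.
Let $\bfP$ subtract from a vector its mean.
On $\bbV$, this deletes the word $\bfo\otimes\dotsb\otimes\bfo$, and so does not increase norms.
The first-order changes in $\abs{\bfone+\bfz}$ and in the nonconstant part of $\abs{\bfU(\bfone+\bfz)}$ are recorded by the real-linear map
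\begin{equation*}
\bfL:\bbV\to\bbW\times\bbW_0,\qquad\bfL\bfz:=(\re\bfz,\bfP\re\bfU\bfz).
\end{equation*}

\begin{lemma}
\label{lem.linear}
We have $\norm{\bfU\bff}\lesssim\norm{\bff}$ for all $\bff\in\bbV$.
If $\varepsilon$ is less than a suitable absolute constant, then $\bfL$ is invertible and $\norm{\bfL^{-1}(\bfy,\bfy')}\lesssim\norm{\bfy}+\norm{\bfy'}$.
\end{lemma}

\begin{proof}
Let $\bbV_\calC$ be the span of the words with support $\calC$.
These subspaces are preserved by $\bfU$, $\bfP$ and conjugation, and our norm is additive over them.
We may therefore work in a single $\bbV_\calC$.
When $\calC=\emptyset$, both claims are trivial.
Otherwise let $m=\min\calC$.
By (ii), $t_m\norm{\bff}_1\leq\norm{\bff}\leq\norm{\bff}_1$ on $\bbV_\calC$.
Thus any operator on $\bbV_\calC$ that is $O(t_m)$ is bounded with respect to $\norm{\cdot}$ by an absolute constant.

On the span of $\bfa$ and $\bfb$ in position $j$, let $\bfX_j$ interchange these two letters, and let $\bfZ_j$ fix $\bfa$ and negate $\bfb$.
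Then $\bfX:=\bigotimes_{j\in\calC}\bfX_j$ preserves $\norm{\cdot}$ by (i), while $\bfZ:=\bigotimes_{j\in\calC}\bfZ_j$ is conjugation.
Writing $\widetilde{\bfU}:=\bfZ\bfU\bfZ$, we obtain from~\eqref{eq.U} and~\eqref{eq.tensor} that
\begin{equation}
\label{eq.U on block}
\bfU=\bigotimes_{j\in\calC}(c_j\bfZ_j-s_j\bfX_j)=(-1)^{\#(\calC)}\bfX+O(t_m),
\qquad
\widetilde{\bfU}=\bigotimes_{j\in\calC}(c_j\bfZ_j+s_j\bfX_j)=\bfX+O(t_m).
\end{equation}
This proves the first claim.

For the second, let $\bfz\in\bbV_\calC$, $\bfy=\frac12(\bfz+\bfZ\bfz)$ and $\bfy'=\frac12(\bfU\bfz+\bfZ\bfU\bfz)$, so that $\bfL\bfz=(\bfy,\bfy')$.
Then
\begin{equation}
\label{eq.M}
\bfM\bfz=\bfZ\bfU\bfy-\bfy',\qquad\bfM:=\tfrac12(\widetilde{\bfU}-\bfU).
\end{equation}
The real-valued members of $\bbV_\calC$ form a subspace of half its dimension.
It is thus enough to show that $\norm{\bfz}\lesssim\norm{\bfy}+\norm{\bfy'}$.

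If $\#(\calC)$ is odd, then~\eqref{eq.U on block} gives $\bfM=\bfX+O(t_m)$.
As $t_m\leq\varepsilon$ is small, a Neumann series gives $\bfM^{-1}=\bfX+O(t_m)$.
This operator is bounded with respect to $\norm{\cdot}$, and the estimate follows from~\eqref{eq.M}.

If $\#(\calC)$ is even, let $\bfU'$, $\widetilde{\bfU}'$ and $\bfX'$ be the corresponding operators for $\calC\backslash\set{m}$, a set of odd size.
Applying~\eqref{eq.U on block} to that set, and using $t_{m+1}\leq\varepsilon t_m$, we find that
\begin{equation*}
\bfM=c_m\bfZ_m\otimes\tfrac12(\widetilde{\bfU}'-\bfU')+s_m\bfX_m\otimes\tfrac12(\widetilde{\bfU}'+\bfU')
=c_m\bfZ_m\otimes\bfX'+O(\varepsilon t_m).
\end{equation*}
Here $\bfZ_m\otimes\bfX'$ is a signed permutation of words and $c_m\geq\frac12t_m$.
For small $\varepsilon$, it follows that $\norm{\bfM^{-1}}_1\lesssim t_m^{-1}$, and so $t_m\norm{\bfz}_1\lesssim\norm{\bfy}_1+\norm{\bfy'}_1$.
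Now $a(\bfw)$ and $b(\bfw)$ have the same parity for each word $\bfw$ in $\bbV_\calC$.
The words that occur in $\bfy$ and $\bfy'$ thus have depth $0$, whereas those in $\bfz-\bfy$ have depth $m$.
Therefore
\begin{equation*}
\norm{\bfz}\leq\norm{\bfy}+t_m\norm{\bfz}_1\lesssim\norm{\bfy}_1+\norm{\bfy'}_1=\norm{\bfy}+\norm{\bfy'}.\qedhere
\end{equation*}
\end{proof}

\subsection{Correcting tangential errors}

We want to change an entry of $\bfu$ from $1$ to $0$, which is not a small perturbation.
However, a large change can still be absorbed if it moves the Fourier coefficients almost tangentially to the circle on which they lie.
The next definition makes this precise.

\begin{definition}
\label{def.tangential}
A vector $\bfe\in\bbV$ is \textit{$A$-tangential} if $\bfU\bfe=\bfp+\bfr$, where $\norm{\bfp}\leq A$, $\norm{\bfr}\leq A\varepsilon$, and $\bfp$ is a combination of words $\bfw$ that end in $\bfb$ and have $b(\bfw)$ odd.
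\end{definition}

\begin{theorem}
\label{thm.correction}
For each $A>0$ there is an $\varepsilon_0>0$, depending only on $A$, for which the following holds whenever $\varepsilon\leq\varepsilon_0$.
To each $A$-tangential $\bfe$ one can assign a vector $\bfz\in\bbV$, depending continuously on $\bfe$, such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
$\abs{\bfone+\bfz}=\bfone$;
\item
$\abs{\bfU(\bfone+\bfz+\bfe)}$ is constant;
\item
$\bfz(0)=0$, and $\abs{\bfz(g)}\leq\frac12$ for all $g\in\calG$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof, implied constants may depend on $A$.
Let $\bfh=\bfU\bfe=\bfp+\bfr$.
Since $\re\bfp=\bfzero$, Definition~\ref{def.tangential} and Lemma~\ref{lem.product} give
\begin{equation}
\label{eq.h}
\norm{\bfh}\lesssim1,\qquad
\norm{\re\bfh}\lesssim\varepsilon,\qquad
\norm{\bfh\bff}\lesssim\varepsilon\norm{\bff},\quad\forall\,\bff\in\bbV.
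\end{equation}
Squaring and expanding, we see that (a) and (b) are respectively equivalent to
\begin{equation*}
2\re\bfz=-\abs{\bfz}^2,
\qquad
2\bfP\re\bfU\bfz=-\bfP(2\re\bfh+\abs{\bfU\bfz+\bfh}^2).
\end{equation*}
Together, they say that $\bfz$ is a fixed point of
\begin{equation*}
T:\bbV\to\bbV,\qquad
T(\bfz):=-\tfrac12\bfL^{-1}\bigl(\abs{\bfz}^2,\ \bfP(2\re\bfh+\abs{\bfU\bfz+\bfh}^2)\bigr).
\end{equation*}
We have $\abs{\bfU\bfz+\bfh}^2=\bfU\bfz\,\overline{\bfU\bfz}+2\re(\bfh\,\overline{\bfU\bfz})+\bfh\overline{\bfh}$.
So by~\eqref{eq.h} and Lemmas~\ref{lem.product} and~\ref{lem.linear},
\begin{equation*}
\norm{T(\bfzero)}\lesssim\varepsilon,
\qquad
\norm{T(\bfz)-T(\bfz')}\lesssim(\varepsilon+\norm{\bfz}+\norm{\bfz'})\norm{\bfz-\bfz'}.
\end{equation*}
For small $\varepsilon$, then, $T$ maps the ball $\norm{\bfz}\leq\sqrt{\varepsilon}$ into itself with Lipschitz constant at most $\frac12$.
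It has a unique fixed point $\bfz$ there.
This point is continuous in $\bfe$, because $T$ is continuous in $\bfe$ and the ball and the Lipschitz constant do not depend on $\bfe$.
By~\eqref{eq.sup}, $\abs{\bfz(g)}\leq2\sqrt{\varepsilon}\leq\frac12$ for all $g$.
Finally, $\bfz(0)$ is real and $\abs{1+\bfz(0)}=1$, and so $\bfz(0)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructions of circulant conference matrices}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Products of finite fields}

When $R$ is odd, deleting the value of $\bfu$ at the origin is already a tangential change.
When $R$ is even it is not, and we must also alter $\bfu$ along the first coordinate axis.

\begin{theorem}
\label{thm.main}
There is an absolute constant $L$ with the following property.
Let $R\geq1$, and let $Q_1,\dotsc,Q_R$ be prime powers, each congruent to $1$ modulo $4$, such that $Q_1\geq L$ and $Q_{j+1}\geq LQ_j$ for all $j<R$.
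Let $\calG=\bbF_{Q_1}\times\dotsb\times\bbF_{Q_R}$ and $N=Q_1\dotsm Q_R$.
Then there exist:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
a symmetric $\calG$-circulant conference matrix, which is circulant in the classical sense when every $Q_j$ is prime;
\item
a pair of mutually unbiased regular simplices in $\bbC^{N-1}$;
\item
an EITFF for $\bbR^N$ that consists of $N$ planes.
\end{enumerate}
\end{theorem}

\begin{proof}
By Section~2.1, it suffices to prove (a).
Note that $\calG$ is cyclic when the $Q_j$ are distinct primes.
Our hypothesis implies~\eqref{eq.gaps} with $\varepsilon=(L-1)^{-1/2}$.
Below, we apply Theorem~\ref{thm.correction} with an absolute constant $A$, and we take $L$ so large that $\varepsilon\leq\varepsilon_0$.

We shall find $\bff\in\bbV$ such that $\abs{\bff}=\bfone-\bfdelta$ and $\abs{\bfU\bff}$ is constant.
By~\eqref{eq.intertwine}, the even vector $\bfx=\bfu\bff$ then satisfies~\eqref{eq.generator}, as required.
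In both cases, we use the following consequence of~\eqref{eq.U}:
\begin{equation}
\label{eq.U delta}
\bfU_j\bfdelta_j=-\bfb+O(t_j).
\end{equation}

First suppose that $R$ is odd, and let $\bfe=-\bfdelta=-\bigotimes_j\bfdelta_j$.
By~\eqref{eq.U delta} and~\eqref{eq.tensor}, $\bfU\bfe=\bfb^{\otimes R}+O(t_1)$.
Since $t_1\leq\varepsilon$, this shows that $\bfe$ is $A$-tangential for an absolute constant $A$.
With $\bfz$ as in Theorem~\ref{thm.correction}, the vector $\bff=\bfone+\bfz-\bfdelta$ has the desired properties.

Now suppose that $R$ is even.
On the first field, consider
\begin{equation*}
\bfv:=t_1^{-1}\bfU_1(\bfa-c_1\bfone)=t_1^{-1}(c_1\bfa-s_1\bfb-c_1\bfone).
\end{equation*}
Then $\bfv(0)=0$.
At every other point, the imaginary part of $\bfv$ has modulus $s_1\sqrt{1+t_1^2}\geq\sqrt{1-t_1^4}>\frac34$.
For $0\leq\lambda\leq2$, let
\begin{equation*}
\bfe_\lambda:=(\lambda\bfv-\bfone)\otimes\bfdelta_2\otimes\dotsb\otimes\bfdelta_R.
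\end{equation*}
Since $\bfU_1^2=\bfI$ on even vectors,
\begin{equation*}
\bfv_\lambda:=\bfU_1(\lambda\bfv-\bfone)=t_1^{-1}\bigl[\lambda\bfa-(1+\tfrac{\lambda c_1}{t_1})\bfo\bigr],
\qquad
\norm{\bfv_\lambda}_1\leq\tfrac5{t_1}.
\end{equation*}
By~\eqref{eq.U delta} and~\eqref{eq.tensor},
\begin{equation*}
\bfU\bfe_\lambda=-\bfv_\lambda\otimes\bfb^{\otimes(R-1)}+O(t_2/t_1).
\end{equation*}
The main term is a combination of $\bfa\otimes\bfb^{\otimes(R-1)}$ and $\bfo\otimes\bfb^{\otimes(R-1)}$.
Each of these words ends in $\bfb$, contains $\bfb$ an odd number of times, and has depth $1$.
So the main term has norm at most $5$.
Since $t_2/t_1\leq\varepsilon$, every $\bfe_\lambda$ is $A$-tangential for an absolute constant $A$.

Let $\bfz_\lambda$ be given by Theorem~\ref{thm.correction}, and put $\bff_\lambda=\bfone+\bfz_\lambda+\bfe_\lambda$.
Then $\abs{\bfU\bff_\lambda}$ is constant, and $\bff_\lambda$ is unimodular off the axis $\bbF_{Q_1}\times\set{0}$.
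On this axis,
\begin{equation*}
\bff_\lambda(y,0)=\lambda\bfv(y)+\bfz_\lambda(y,0),
\end{equation*}
which vanishes at $y=0$.
As a function of $y$, this is a real combination of $\bfo$, $\bfa$ and $\bfb$.
Its values at the nonzero $y$ are therefore equal or conjugate, and have a common modulus $\mu(\lambda)$.
The function $\mu$ is continuous, with $\mu(0)\leq\frac12$ and $\mu(2)>\frac32-\frac12=1$.
Hence $\mu(\lambda)=1$ for some $\lambda$, and we take $\bff=\bff_\lambda$.
\end{proof}

\subsection{Counting the new orders}

The gaps required by Theorem~\ref{thm.main} are mild, since the large prime factors of a typical integer are much farther apart than any fixed ratio.
To exploit this, we need integers with an unbounded number of prime factors, and so it is essential that $L$ does not depend on $R$.

\begin{theorem}
\label{thm.count}
There is an absolute constant $\eta>0$ such that, for all large $X$, at least $\eta X/\sqrt{\log X}$ odd squarefree integers $N\leq X$ are the order of a symmetric $\bbZ_N$-circulant conference matrix.
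For each of them, there is an EITFF for $\bbR^N$ consisting of $N$ planes.
\end{theorem}

\begin{proof}
Let $W\geq L$ be a constant, and let $\calP$ be the set of primes $p\equiv1\bmod4$ with $W\leq p\leq X^{1/16}$.
Form a random squarefree integer $M$ by including each $p\in\calP$ as a factor independently, with probability $\frac1{p+1}$.
Each possible value $m$ has probability $\frac1{mZ}$, where $Z=\prod_{p\in\calP}(1+\frac1p)$.
By Mertens' theorem for arithmetic progressions, $Z$ is at least a positive constant (depending on $W$) times $\sqrt{\log X}$.

By Chebyshev's bound, the probability that $M$ has two prime factors $p<p'<Lp$ is at most
\begin{equation*}
\sum_{p\geq W}\frac1p\sum_{p<p'<Lp}\frac1{p'}
\lesssim\sum_{p\geq W}\frac{L}{p\log p},
\end{equation*}
where the sums are over primes.
The last series converges, so we can fix $W$ such that this probability is at most $\frac14$.
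Next, the expected value of $\log M$ is at most $\sum_{p\leq X^{1/16}}\frac{\log p}{p}=\frac1{16}\log X+O(1)$.
For large $X$, Markov's inequality thus gives $M>X^{1/3}$ with probability at most $\frac14$.
Call a possible value $m$ \textit{good} if it avoids both events.
Then $\sum_{m\text{ good}}\frac1m\geq\frac Z2$.

For each good $m$, the prime number theorem for arithmetic progressions provides at least $X/(5m\log X)$ primes $q\equiv1\bmod4$ with $\frac{X}{2m}<q\leq\frac Xm$, once $X$ is large.
Each such $q$ exceeds $\frac12X^{2/3}>LX^{1/16}$.
Hence Theorem~\ref{thm.main} applies to the prime factors of $N=mq$, and distinct pairs $(m,q)$ give distinct $N$.
This yields at least $XZ/(10\log X)$ orders.
\end{proof}

Every one of these $N$ is a sum of two squares.
By Landau's theorem, there are $O(X/\sqrt{\log X})$ such integers up to $X$, so Theorem~\ref{thm.count} reaches a positive proportion of them.
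This bears on the real EITFFs as well.
For $N\equiv1\bmod4$, the method of~\cite{BlokhuisBE18} produces $N$ such planes in $\bbR^N$ from a real symmetric conference matrix of order $N+1$.
That matrix can exist only if $N$ is a sum of two squares, and we know of no construction of it for a positive proportion of these $N$.
Theorem~\ref{thm.count} supplies the planes without it.

\subsection{Orders that do not arise from amalgams}

One might hope to recover Theorem~\ref{thm.main} from Theorem~3.5(c) of~\cite{FickusS20} by finding new amalgams.
This is not possible.
To explain why, we recall what is proved in Section~3 of that paper.
An amalgam that yields a conference matrix of order $S+1$ is a difference set of size $SK$, for some integer $K$, in an abelian group with a subgroup $\calH$ of index $S+1$ and order
\begin{equation}
\label{eq.H}
H=\tfrac{(S-1)K}{S-K}.
\end{equation}
Moreover, $S$ divides $K^2$, and $\calH$ contains a $K$-element difference set whose nontrivial character sums all have squared modulus $K^2/S$.

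\begin{theorem}
\label{thm.no amalgam}
There are infinitely many $N$ for which a $\bbZ_N$-circulant conference matrix exists, but no amalgam with $S+1=N$ exists in any abelian group.
\end{theorem}

\begin{proof}
Suppose that $N\equiv221\bmod600$, and that $S=N-1=4n$ with $n$ squarefree.
Then $n$ is odd, $5$ divides $n$, and $3$ divides $S-1$.
If an amalgam exists, then $0<K<4n$ by~\eqref{eq.H}, and $4n$ divides $K^2$.
This forces $K=2n$ and $H=S-1$.
So $\calH$ has a character of order $3$, and $K^2/S=n$ is the norm of an Eisenstein integer.
That is impossible, because $5$ is inert in the Eisenstein integers and divides $n$ exactly once.

It remains to find such $N$ to which Theorem~\ref{thm.main} applies.
Fix a prime $p\equiv1\bmod4$ with $p>\max\set{L,5}$, and consider the primes $q\leq X$ with $pq\equiv221\bmod600$.
They are all $1$ modulo $4$, and $(pq-1)/4$ is not divisible by $4$, $9$ or $25$.
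We show that few of them have $\ell^2\mid pq-1$ for a prime $\ell\geq7$.
For $\ell\leq X^{1/4}$, the Brun--Titchmarsh inequality bounds the proportion of such $q$ by $\frac{4+o(1)}{\ell(\ell-1)}$, uniformly in $\ell$.
These bounds sum to at most $\frac23+o(1)$.
The primes $X^{1/4}<\ell\leq\sqrt{pX}$ account for only $O(X^{3/4}+\sqrt{pX})$ values of $q$.
Thus $(pq-1)/4$ is squarefree for infinitely many of these $q$, and Theorem~\ref{thm.main} applies to $N=pq$ once $q\geq Lp$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Circulant conference matrices are not confined to orders at or next to a prime power, and their existence does not require an amalgam.
They exist over every product of fields of order $1$ modulo $4$ whose sizes are sufficiently spread out, and this gives at least a constant multiple of $X/\sqrt{\log X}$ cyclic orders up to $X$.
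The same count holds for the odd $N$ that admit an EITFF of $N$ planes in $\bbR^N$.

The statement one would most like is a description of all possible orders, and we have not obtained it.
Our orders still have density zero, and we have not computed $L$.
Not every order occurs: when $N=3$, the inner product of two columns is a single unimodular number.
In general, \eqref{eq.generator} imposes $N-1$ real equations on $N-2$ phases, apart from a global one.
Our vectors avoid this deficit by being even and satisfying $\bfx(\nu g)=\overline{\bfx(g)}$ for any $\nu$ whose coordinates are all nonsquares.
This makes the numbers of equations and unknowns equal, and it is why we need each $Q_j\equiv1\bmod4$.
Within this class of groups, the order of magnitude in Theorem~\ref{thm.count} cannot be improved, since all of their orders are sums of two squares.

Two questions remain.
Does Theorem~\ref{thm.main} hold with no condition on the sizes of the $Q_j$?
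Does a circulant conference matrix exist for every even order?
In the latter case, the symmetry $\bfx(-g)=-(-1)^g\bfx(g)$ on $\bbZ_N$ also balances the count of equations and unknowns, but this is only a heuristic.

\begin{thebibliography}{99}

\bibitem{Bjorck90}
G.~Bj\"orck,
Functions of modulus $1$ on $Z_n$ whose Fourier transforms have constant modulus, and ``cyclic $n$-roots'',
in: Recent Advances in Fourier Analysis and Its Applications, Kluwer, 1990, 131--140.

\bibitem{BlokhuisBE18}
A.~Blokhuis, U.~Brehm, B.~Et-Taoui,
Complex conference matrices and equi-isoclinic planes in Euclidean spaces,
Beitr.\ Algebra Geom.\ 59 (2018) 491--500.

\bibitem{EtTaoui18}
B.~Et-Taoui,
Infinite family of equi-isoclinic planes in Euclidean odd dimensional spaces and of complex symmetric conference matrices of odd orders,
Linear Algebra Appl.\ 556 (2018) 373--380.

\bibitem{FallonI26}
K.~Fallon, J.~W.~Iverson,
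Conference signals: Applications, existence, and constructions,
arXiv:2610.09169.

\bibitem{FengKKSX26}
T.~Feng, L.~Kang, L.~K\"olsch, B.~Schmidt, Q.~Xiang,
Counterexamples to the multiplier conjecture for abelian difference sets,
arXiv:2612.09665.

\bibitem{FickusIJM22}
M.~Fickus, J.~W.~Iverson, J.~Jasper, D.~G.~Mixon,
Equi-isoclinic subspaces, covers of the complete graph, and complex conference matrices,
arXiv:2212.12617.

\bibitem{FickusM21}
M.~Fickus, B.~R.~Mayo,
Mutually unbiased equiangular tight frames,
IEEE Trans.\ Inform.\ Theory 67 (2021) 1656--1667.

\bibitem{FickusS20}
M.~Fickus, C.~A.~Schmitt,
Harmonic equiangular tight frames comprised of regular simplices,
Linear Algebra Appl.\ 586 (2020) 130--169; arXiv:1903.09177.

\bibitem{NewFamily26}
A new family of abelian difference sets disproving the multiplier conjecture,
arXiv:2612.07668.

\bibitem{StantonM76}
R.~G.~Stanton, R.~C.~Mullin,
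On the nonexistence of a class of circulant balanced weighing matrices,
SIAM J.\ Appl.\ Math.\ 30 (1976) 98--102.

\bibitem{UzcateguiGTV21}
D.~Uzc\'ategui Contreras, D.~Goyeneche, O.~Turek, Z.~V\'aclav\'ikov\'a,
Circulant matrices with orthogonal rows and off-diagonal entries of absolute value $1$,
Commun.\ Math.\ 29 (2021) 15--34.

\end{thebibliography}

\end{document}
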